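# A short proof that Bowen entropy equals topological entropy for amenable group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng and Chen proved that, for an action of a countable amenable group on a compact metric space, the Bowen entropy of the whole space along a tempered Følner sequence with $|F_n|/\log n\to\infty$ equals the topological entropy. We give a short self-contained proof, which does not need the growth condition. It consists of choosing one extremal finite subset of the group and applying the Cauchy–Schwarz inequality. It uses no invariant measures, covering lemmas or tilings.

## 1. The theorem and its history

Let a countably infinite amenable group $G$ act by homeomorphisms on a nonempty compact space $X$. A sequence $(F_n)$ of nonempty finite subsets of $G$ is *Følner* if $|gF_n\triangle F_n|=o(|F_n|)$ for every $g\in G$. Since $G$ is infinite, this forces $|F_n|\to\infty$. The sequence is *tempered* if there is a constant $C$ with

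$$\Big|\bigcup_{k<n}F_k^{-1}F_n\Big|\le C|F_n|\qquad\text{for all }n. \tag{1}$$

Let $\mathcal U$ be a finite open cover of $X$. For a finite set $A\subset G$, an *$A$-cylinder* is a set $\bigcap_{a\in A}a^{-1}U_a$ with all $U_a\in\mathcal U$. The only $\emptyset$-cylinder is $X$. Let $N(A)$ be the least number of $A$-cylinders that cover $X$, and put $H(A)=\log N(A)$. Thus $0\le H(A)\le |A|\log|\mathcal U|$.

The *topological entropy* of $\mathcal U$ is

$$h(\mathcal U)=\lim_{n\to\infty}\frac{H(E_n)}{|E_n|}, \tag{2}$$

where $(E_n)$ is any Følner sequence. It is standard that this limit exists and does not depend on $(E_n)$. Our argument reproves this as well; see Section 4.1.

Given a Følner sequence $(F_n)$, put

$$\mathcal M(s)=\lim_{p\to\infty}\ \inf\sum_i e^{-s|F_{n_i}|},$$

where the infimum is over finite or countable covers $\{V_i\}$ of $X$ in which $V_i$ is an $F_{n_i}$-cylinder and $n_i\ge p$. The *Bowen entropy* of $\mathcal U$ along $(F_n)$ is

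$$h^B(\mathcal U)=\inf\{s\ge0:\mathcal M(s)=0\}.$$

The suprema of $h(\mathcal U)$ and $h^B(\mathcal U)$ over all $\mathcal U$ are denoted by $h_{top}(X,G)$ and $h^B_{top}(X,\{F_n\})$. These are the definitions of [ZC].

**Theorem.** *If $(F_n)$ is a tempered Følner sequence, then $h^B(\mathcal U)=h(\mathcal U)$ for every finite open cover $\mathcal U$. In particular,*

$$h^B_{top}(X,\{F_n\})=h_{top}(X,G).$$

This contains the main theorem of [ZC], which assumes in addition that $X$ is metric and that $|F_n|/\log n\to\infty$. The latter condition already forces $G$ to be infinite.

### Previous proofs

Bowen [B] proved the equality for a single map. Zheng and Chen [ZC] treated amenable groups using the pointwise ergodic and Shannon–McMillan–Breiman theorems of Lindenstrauss [L], a Brin–Katok formula, and two variational principles. They asked for a topological proof.

Dou and Zhang [DZ] gave one, and the theorem in the generality stated above is theirs. Their proof, the simplest earlier one I know, follows the route of Furstenberg, Bowen and Simpson [S]. It takes efficient covers at many widely separated scales. It then applies Lindenstrauss's multiscale covering lemma [L, Corollary 2.7] to cover almost all of each large orbit piece by almost disjoint tiles. Finally it counts the possible positions, multiplicities and labels of the tiles, using Stirling's formula.

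The recent extensions by He, Zhang and Zhang [HZZ] and by He and Zhang [HZ] rest on the same covering lemma. For subshifts there is also a proof by Day [D], which uses Kolmogorov complexity and a combinatorial result of Ornstein and Weiss.

### What is new

The contribution of this note is the proof. It uses a single efficient cover, selects and counts no tilings, and replaces the covering lemma with a second-moment estimate proved in a few lines.

The idea is as follows. Inside a large Følner set, choose a subset $A$ that maximizes $H(A)$ minus penalties for volume and boundary. Then $A$ fills almost all of the Følner set. If $h^B(\mathcal U)<h(\mathcal U)$, however, maximality forces $A$ to miss a fixed proportion of some translate $F_ng$, for every $g$. Temperedness makes these two properties incompatible.

Some ingredients are classical. Lemma 2 is a one-step form of the concatenation argument in [B, S, DZ]. Lemma 3 is a weak form of the maximal inequality for tempered sequences, due to Shulman [Sh] in $L^2$ and to Lindenstrauss [L] in $L^1$. We prove it by the $TT^*$ method, which goes back to Kolmogorov, Seliverstov and Plessner. Passing to an extremal subset is a familiar device in combinatorics, used for example to find a subgraph of large minimum degree.

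## 2. Three lemmas

Fix $\mathcal U$ and write $h=h(\mathcal U)$. Enumerate $G=\{g_1,g_2,\dots\}$. For finite $A\subset G$, define

$$b_m(A)=m\sum_{j=1}^m|g_jA\triangle A|.$$

Each function $b=b_m$ satisfies

$$b(Ag)=b(A),\qquad b(A\setminus T)\le b(A)+b(T). \tag{3}$$

The inequality holds because $g(A\setminus T)\triangle(A\setminus T)\subset(gA\triangle A)\cup(gT\triangle T)$. Also, $b(E_n)=o(|E_n|)$ along every Følner sequence $(E_n)$.

**Lemma 1.** *For every $\eta>0$ there is an $m$ such that $H(A)\le(h+\eta)|A|+b_m(A)$ for all finite $A\subset G$.*

*Proof.* Otherwise, for each $m$ some set $A_m$, necessarily nonempty, violates the inequality. Then $b_m(A_m)<H(A_m)\le|A_m|\log|\mathcal U|$, so $(A_m)$ is a Følner sequence. But $H(A_m)/|A_m|>h+\eta$ for all $m$, contrary to (2). ∎

**Lemma 2.** *Suppose $X=V_1\cup\dots\cup V_r$, where $V_i$ is an $S_i$-cylinder and $\sum_i e^{-s|S_i|}<1$. Then for every finite $A\subset G$ and every $g\in G$ there is an $i$ with*

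$$H(A)-H(A\setminus S_ig)\le s|S_i|.$$

*Proof.* The sets $g^{-1}V_i$ cover $X$, and $g^{-1}V_i$ is an $S_ig$-cylinder. Its intersection with any $(A\setminus S_ig)$-cylinder lies in an $A$-cylinder. Hence

$$N(A)\le\sum_iN(A\setminus S_ig).$$

If the conclusion failed for every $i$, the right side would be at most $N(A)\sum_ie^{-s|S_i|}<N(A)$. ∎

The last lemma is the only place where temperedness is used.

**Lemma 3.** *Let $(F_n)$ satisfy (1), let $D,E\subset G$ be finite, and let $\varepsilon>0$. Suppose that each $g\in E$ has an index $n(g)$ with $|F_{n(g)}g\cap D|\ge\varepsilon|F_{n(g)}|$. Then*

$$\varepsilon^2|E|\le(2C+1)|D|.$$

*Proof.* For $g\in E$, let $u_g\in\ell^2(G)$ be the indicator function of $F_{n(g)}g$ divided by $|F_{n(g)}|$, so that its values sum to $1$. Fix $g\in E$, put $n=n(g)$, and consider the products $\langle u_g,u_{g'}\rangle$ for $g'\in E$.

- *Those with $n(g')=n$ sum to at most $1$.* A point of $G$ lies in $F_ng'$ for at most $|F_n|$ values of $g'$. So the sum of these $u_{g'}$ is at most $1$ everywhere.
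- *Those with $n(g')<n$ sum to at most $C$.* Each is at most $1/|F_n|$, and it vanishes unless $g'\in\bigcup_{k<n}F_k^{-1}F_ng$. By (1), this set has at most $C|F_n|$ elements.

By symmetry of the inner product, $u=\sum_{g\in E}u_g$ satisfies $\|u\|_2^2\le(2C+1)|E|$. The hypothesis and the Cauchy–Schwarz inequality now give

$$\varepsilon^2|E|^2\le\langle u,1_D\rangle^2\le(2C+1)|E|\,|D|.\qquad ∎$$

## 3. Proof of the theorem

If $s>h$, cover $X$ by $N(F_n)$ cylinders of shape $F_n$. Since $N(F_n)e^{-s|F_n|}\to0$, we get $\mathcal M(s)=0$. Thus $h^B(\mathcal U)\le h$.

For the reverse inequality, suppose that $\mathcal M(s)=0$ for some $0\le s<h$. Put

$$\gamma=\frac{h-s}{3},\qquad t=s+2\gamma=h-\gamma.$$

Let $\eta>0$ be arbitrary, and take $b=b_m$ from Lemma 1.

We have $b(F_n)\le\gamma|F_n|$ for all large $n$. Since $\mathcal M(s)=0$, there is a cover of $X$ by $F_{n_i}$-cylinders $V_i$ with

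$$\sum_ie^{-s|F_{n_i}|}<1\qquad\text{and}\qquad b(F_{n_i})\le\gamma|F_{n_i}|\ \text{ for all }i. \tag{4}$$

Cylinders are open, so by compactness we may take this cover to be finite. Then $L=\bigcup_iF_{n_i}$ is finite. By (2), a sufficiently late term $E$ of a Følner sequence satisfies

$$H(E)-b(E)\ge(h-\eta)|E|\qquad\text{and}\qquad|LE\setminus E|\le\eta|E|. \tag{5}$$

Among all subsets of $E$, including the empty set, choose $A$ to maximize

$$\Phi(A)=H(A)-b(A)-t|A|,$$

and put $D=LE\setminus A$.

**The set $D$ is small.** By (5), maximality and Lemma 1,

$$(\gamma-\eta)|E|\le\Phi(E)\le\Phi(A)\le(\gamma+\eta)|A|\le\gamma|A|+\eta|E|.$$

Hence $|E\setminus A|\le(2\eta/\gamma)|E|$, and so

$$|D|\le|LE\setminus E|+|E\setminus A|\le(1+2/\gamma)\,\eta\,|E|. \tag{6}$$

**For every $g\in E$, the set $D$ fills a fixed proportion of some $F_ng$.** Lemma 2 gives a set $T=F_{n_i}g\subset LE$ with $H(A)-H(A\setminus T)\le s|T|$. By (3) and (4), we also have $b(A\setminus T)-b(A)\le b(T)\le\gamma|T|$. Maximality therefore gives

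$$0\le\Phi(A)-\Phi(A\setminus T)\le(s+\gamma)|T|-t|T\cap A|=t|T\cap D|-\gamma|T|.$$

That is, $|T\cap D|\ge(\gamma/t)|T|$.

Lemma 3 with $\varepsilon=\gamma/t$, together with (6), now yields

$$(\gamma/t)^2\le(2C+1)(1+2/\gamma)\,\eta.$$

The numbers $\gamma>0$, $t>0$ and $C$ were fixed before $\eta$, so this is false for small $\eta$. The contradiction shows that $h^B(\mathcal U)\ge h$. Taking suprema over $\mathcal U$ completes the proof. ∎

## 4. Two remarks

Neither remark is needed for the proof above.

### 4.1. No tiling argument is hidden in the definition (2)

The existence of the limit (2) is usually deduced from the quasi-tilings of Ornstein and Weiss [OW]. We need not assume it. Define $h$ instead as the supremum, over all Følner sequences $(E_n)$, of $\limsup_n H(E_n)/|E_n|$.

With this definition Lemma 1 has the same proof, and a set $E$ satisfying (5) still exists. These were the only uses of (2) in the lower bound, so $h\le h^B(\mathcal U)$. The first paragraph of Section 3, applied along a subsequence, gives $h^B(\mathcal U)\le\liminf_n H(F_n)/|F_n|$. Therefore $H(F_n)/|F_n|\to h$ along every tempered Følner sequence.

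Every Følner sequence has a tempered subsequence: choose each new term $F$ so late that $|KF|\le2|F|$, where $K$ is the union of the inverses of the terms already chosen. So, for any Følner sequence $(E_n)$, every subsequence of $H(E_n)/|E_n|$ has a further subsequence tending to $h$. This proves (2).

### 4.2. Temperedness cannot be dropped

The theorem fails for general Følner sequences, even if $G=\mathbb Z$ and $|F_n|/\log n\to\infty$.

Let $X\subset\{0,1\}^{\mathbb Z}$ consist of the sequences $x$ such that, for every $k\ge1$, there is a $j\in[0,8^k)$ with $x=0$ on $[j,j+2^k)+8^k\mathbb Z$. This set is closed and shift-invariant. It contains every sequence that vanishes on

$$Z=\bigcup_{k\ge1}\big([-2^k,0)+8^k\mathbb Z\big).$$

Since $|Z\cap[0,m)|\le m\sum_{k\ge1}4^{-k}=m/3$, we have $h_{top}(X,\mathbb Z)\ge\frac23\log2$.

Let $(F_n)$ list the intervals $[j,j+2^k)$, $0\le j<8^k$, in order of increasing $k$. This is a Følner sequence. Its terms of length $2^k$ have index at most $2\cdot8^k$, so $|F_n|/\log n\to\infty$.

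Given $\mathcal U$, choose $r$ so that any set of points of $X$ that agree on $[-r,r]$ lies in one member of $\mathcal U$. The points of $X$ that vanish on an interval $I$ are then covered by at most $4^r$ cylinders of shape $I$, obtained by specifying $r$ coordinates on each side of $I$. Thus, for each $k$, the space $X$ is covered by at most $8^k4^r$ cylinders whose shapes are terms $F_n$ of length $2^k$. For every $s>0$ we have $8^k4^re^{-s2^k}\to0$ as $k\to\infty$. Hence $h^B_{top}(X,\{F_n\})=0$.
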